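\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\hh}{\mathfrak h}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Oi}{O(v^{-\infty})}

\begin{document}

\title{Tunneling threshold and collision map of dipolar supersolids and droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The release of a dipolar condensate from a tilted double-well is analyzed within the three-dimensional extended Gross-Pitaevskii equation, in the limit of a large barrier height $V_D$. We prove that, over any fixed number of collisions with the barrier, the wave function follows an explicit map with an error $O(V_D^{-1/10})$. The map alternates barrier-free nonlinear evolution with a momentum-dependent beam splitter. It holds for superfluids, supersolids and droplets, in elongated and pancake traps. Collective oscillations and self-trapping are separated by the critical tilt $\sqrt{2V_D}$, in oscillator units, independently of the interactions. Within a window of finite width around this tilt the cloud fragments. The fraction transmitted in the first collision is then the momentum distribution of the initial state convolved with a Fermi function, so that the Bragg peaks of a supersolid appear as steps in the population imbalance.
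\end{abstract}

\maketitle

\section{Introduction}

In dipolar Bose-Einstein condensates (dBECs), the Lee-Huang-Yang (LHY) energy can arrest the collapse driven by the dipolar attraction. Besides the ordinary superfluid (SF), one then finds supersolid (SS) and droplet lattice (DL) states~\cite{SSexp,Review}. Their standard description is the extended Gross-Pitaevskii equation (eGPE)~\cite{eGPE}.

Double-wells are a classic probe of coherent transport. Near the bottom of the wells, two-mode models account for Josephson oscillations and self-trapping~\cite{Josephson}, and related few-mode models describe the junctions inside a SS~\cite{SSJosephson}. Mistakidis, Mukherjee, Reimann and Sadeghpour~\cite{Source} considered a much stronger drive. They prepared a $^{164}$Dy gas in one well by means of a tilt and then removed the tilt suddenly. Their simulations show collective oscillations at large tilt, fragmentation followed by tunneling-locking at smaller tilt, and self-trapping for high barriers. Later work, based on simulations and effective models, addressed the removal of a barrier~\cite{Removal} and a barrier swept through a DL~\cite{Sweep}. To our knowledge, the boundary between these tunneling regimes has not been derived from the eGPE, nor has the dynamics near it.

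The closest rigorous results concern one-dimensional solitons. Holmer, Marzuola and Zworski proved that a fast cubic soliton splits at a delta potential according to the linear scattering coefficients~\cite{HMZ}, see also~\cite{Fast}. Splitting and recombination in a harmonic trap were studied for soliton interferometry~\cite{Interf}. Linear scattering at a smooth barrier top is classical~\cite{Top}, and a Gaussian barrier has served as a knife edge for measuring the velocity distribution of a dilute condensate~\cite{Knife}.

Here, we solve the quench problem of Ref.~\cite{Source} asymptotically for a high barrier. We keep the Gaussian barrier, all three dimensions, and the dipolar and LHY terms at arbitrary fixed strength. No ansatz for the state is made, and no gap or uniqueness of the ground state is assumed. The result is a map with a proven error bound, which covers repeated collisions and contains all three regimes. As in Ref.~\cite{HMZ}, we divide time into nonlinear flights and short, nearly linear collisions. The additional difficulty is that atoms slow down and accumulate on a smooth barrier top, where the LHY term becomes large. We control its effect with a dispersive estimate whose dependence on the barrier height is explicit.

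Section~\ref{model} sets up the eGPE and Sec.~\ref{initial} describes the initial states. The map and its consequences are presented in Sec.~\ref{dynamics}, and the map is derived in Sec.~\ref{proof}. Section~\ref{concl} discusses limitations and open problems. Appendices~\ref{regularity}, \ref{scattering} and \ref{stability} prove the regularity, scattering and stability estimates.

\section{Extended Gross-Pitaevskii model of the quench}\label{model}

We use units $\hbar=m=\omega_x=1$ and normalize the wave function to one. After the quench it obeys
\begin{gather}
i\partial_t\psi=(h+H_\perp)\psi+\F(\psi),\label{egpe}\\
h=-\tfrac12\partial_x^2+\tfrac12x^2+B(x),\qquad
H_\perp=-\tfrac12\nabla_\perp^2+\tfrac12(\omega_y^2y^2+\omega_z^2z^2),\\
\F(\psi)=\big(g|\psi|^2+g\epsilon_{\rm dd}\,K*|\psi|^2+\gamma|\psi|^3\big)\psi .
\end{gather}
Convolution with $K$ is the Fourier multiplier $3k_z^2/|\bm k|^2-1$, and the atom number is absorbed in $g$ and $\gamma$. The parameters $\omega_y,\omega_z,\gamma>0$ and $g,\epsilon_{\rm dd}$ are arbitrary but fixed. The ideal gas, $g=\gamma=0$, is also allowed. The barrier is
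\begin{equation}
B(x)=V_De^{-x^2/2w^2}=\tfrac12v^2e^{-x^2/\sigma^2},\qquad v=\sqrt{2V_D},\quad \sigma=\sqrt2\,w ,
\end{equation}
with $w$ fixed and $v\to\infty$. For $t<0$ the potential also contains the tilt $Dx$. The population imbalance $\Delta\mathcal N(t)$ is the weight of $|\psi|^2$ in $x<0$ minus its weight in $x>0$.

Let $\Sigma^n$ be the space with norm $\|f\|_{H^n}+\||\bm r|^nf\|$, where $\|\cdot\|$ is the norm of $L^2(\mathbb R^3)$. Equation~\eqref{egpe} is globally well posed in $\Sigma^4$, and on finite time intervals its flow maps bounded sets to bounded sets (Appendix~\ref{regularity}). We write $\U_s$ for the nonlinear flow with $B=0$. It does not depend on $v$.

Two symmetries will be used. The reflection $\Pi:x\mapsto-x$ commutes with Eq.~\eqref{egpe}. Furthermore, for $Z=(X,P)$ define
\begin{equation}
(T_Zf)(\bm r)=e^{iP(x-X/2)}f(x-X,y,z).
\end{equation}
If $\dot X=P$ and $\dot P=-X$, then $T_{Z(s)}\U_sf$ solves the barrier-free eGPE. This is the Kohn theorem~\cite{Kohn}, which applies because $\F$ commutes with $T_Z$.

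Throughout, $p=-i\partial_x$ and $\jp k=(1+k^2)^{1/2}$, and a hat denotes the unitary Fourier transform in $x$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $v$. The symbol $\Oi$ means smaller than every power of $1/v$.

\section{Initial states at large tilt}\label{initial}

The tilt moves the trap center to $x=-D$, so we write
\begin{equation}
\psi(\bm r,0)=\varphi(x+D,y,z).\label{init}
\end{equation}
When $D$ is comparable to $v$, the cloud starts far from the barrier. Appendix~\ref{regularity} proves the following precise version of this statement.

\begin{proposition}\label{ground}
Let $D/v$ stay in a compact subset of $(0,\infty)$, and let Eq.~\eqref{init} be any ground state of the tilted double-well. Then $\varphi$ is real up to a constant phase and is bounded in $\Sigma^4$ uniformly in $v$. For bounded $s$, $\|\U_s\varphi-e^{-i\mu s}\varphi\|=\Oi$ with a real $\mu$. Every sequence of such profiles with $v\to\infty$ has a subsequence converging in $\Sigma^3$ to a ground state of the barrier-free trap.
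\end{proposition}

The initial profiles thus approach the familiar SF, SS or DL states of a harmonic trap, as selected by the couplings and the trap geometry.

\section{Dynamics across a high barrier}\label{dynamics}

We distinguish three ranges of the tilt. Each has a reference speed $c$ and two unimodular scattering factors $S_\nu(k)$, where $\nu=0$ and $\nu=1$ label even and odd parity:
\begin{align}
&\text{(I)} && D=qv,\ \ q>1\text{ fixed}, && c=D, && S_\nu=(-1)^\nu,\nonumber\\
&\text{(II)} && D-v\text{ bounded}, && c=v, &&
S_\nu=(-i)^\nu\frac{\Gamma(\frac14+\frac\nu2-\frac{i\sigma k}2)}{\Gamma(\frac14+\frac\nu2+\frac{i\sigma k}2)},\label{cases}\\
&\text{(III)} && D=qv,\ \ 0<q<1\text{ fixed}, && c=D, && S_\nu=1.\nonumber
\end{align}
In all cases $\delta=D-c$. The reflection and transmission amplitudes are $\mathsf r=(S_0+S_1)/2$ and $\mathsf t=(S_0-S_1)/2$. A collision also delays the cloud by a distance $\ell$,
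\begin{align}
\text{(I), (III):}\quad&\ell=2\vartheta'(q),
&\vartheta(q)&=\int_0^\infty\Big[{\rm Re}\sqrt{q^2-e^{-x^2/\sigma^2}}-q\Big]dx,\\
\text{(II):}\quad&\ell=\sigma[\ln(\sigma v)+2c_1],
&c_1&=\int_0^\infty\Big[\frac1{\sqrt{1-e^{-x^2}}}-1-\frac{\bm 1_{x<1}}{x}\Big]dx .
\end{align}

Between collisions, the gas is described by one profile per well, $f_L^j$ and $f_R^j$. These are defined by the collision map
\begin{equation}
\begin{pmatrix}f_L^{j+1}\\ f_R^{j+1}\end{pmatrix}
=\begin{pmatrix}\mathsf r(p)&\mathsf t(p)\\ \mathsf t(p)&\mathsf r(p)\end{pmatrix}
\begin{pmatrix}\Pi\,\U_\pi f_L^{j}\\ \Pi\,\U_\pi f_R^{j}\end{pmatrix},
\qquad f_L^0=\U_{-\pi/2}T_{(\delta,0)}\Pi\varphi,\quad f_R^0=0 .\label{map}
\end{equation}
The large parameter $v$ does not enter the map. Let $Z(s)=(c\sin s,\,c\cos s)$ be the half orbit in the right well, and put $t_j=-\pi/2+j(\pi+\ell/c)$.

\begin{theorem}\label{main}
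Fix $R$ and an integer $J$. Let $\psi$ solve Eqs.~\eqref{egpe} and \eqref{init} in one of the cases \eqref{cases}, with $\|\varphi\|=1$, $\|\varphi\|_{\Sigma^4}\le R$ and $|\delta|\le R$. There are real phases $\alpha_j$ and a constant $C$, independent of $v$, $\delta$ and $\varphi$, such that for large $v$
\begin{gather}
\Big\|\psi(t_j+s)-e^{i\alpha_j}\big[\Pi T_{Z(s)}\U_sf_L^j+T_{Z(s)}\U_sf_R^j\big]\Big\|\le Cv^{-1/5},\label{mainbound}\\
\Big|\Delta\mathcal N(t_j+s)-\big(\|f_L^j\|^2-\|f_R^j\|^2\big)\Big|\le Cv^{-1/5}.\label{imb}
\end{gather}
Here $0\le j\le J$, $t_j+s\ge0$, and $s_*\le s\le\pi-s_*$ with $s_*=20v^{1/10}/c$.
\end{theorem}

By Proposition~\ref{ground}, the theorem applies to every ground state of the tilted double-well. We take $\varphi$ to be such a state for the rest of this section.

\emph{Collective oscillations and self-trapping.} In case (I), $\mathsf t=1$. Since $\varphi$ is stationary under $\U_s$ up to $\Oi$, the whole cloud crosses the barrier at each collision and keeps its profile. The imbalance alternates as $(-1)^j+O(v^{-1/5})$ with period $2\pi+2\ell/D$. The theorem resolves the small correction $2\ell/D$, since omitting it would misplace the cloud by a distance of order one. In case (III), $\mathsf r=1$. The cloud stays in the left well, $\Delta\mathcal N=1+O(v^{-1/5})$, and each bounce mirrors its profile. The two regimes are therefore separated by $D=v$. In physical units,
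\begin{equation}
D_c=\omega_x\sqrt{2mV_D}.
\end{equation}
This is the threshold of a classical point particle. The interactions affect neither it nor the periods at this order.

\emph{Fragmentation.} In case (II), the reflection formula of the Gamma function gives
\begin{equation}
\frac{S_1}{S_0}=-\frac{\sinh\pi\sigma k+i}{\cosh\pi\sigma k},\qquad
|\mathsf t(k)|^2=\frac1{1+e^{-2\pi\sigma k}},\label{kemble}
\end{equation}
which is Kemble's transmission probability~\cite{Top}. The Kohn theorem shows that $\Pi\U_\pi f_L^0=T_{(0,\delta)}\U_{\pi/2}\varphi$. This equals $e^{i\delta x}\varphi$ up to a phase and $\Oi$. Hence the fraction of atoms in the right well after the first collision is $\mathcal T(\delta)+O(v^{-1/5})$, where
\begin{equation}
\mathcal T(\delta)=\int\frac{n(k)\,dk}{1+e^{-2\sqrt2\,\pi w(k+\delta)}},\qquad
n(k)=\int|\hat\varphi(k,y,z)|^2dy\,dz,\qquad \delta=D-\sqrt{2V_D}.\label{T}
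\end{equation}
The knife-edge relation known for dilute clouds~\cite{Knife} thus holds asymptotically for interacting and even self-bound states.

Consider Eq.~\eqref{T} for a limiting profile of Proposition~\ref{ground}. Then $0<\mathcal T<1$ for all $\delta$, so every phase fragments. Since $\varphi$ is real, $n(k)$ is even and $\mathcal T(0)=1/2$. The derivative $\mathcal T'$ is the convolution of $n$ with a logistic probability density. It has mean zero and variance
\begin{equation}
(\Delta D)^2=\|p\varphi\|^2+\frac1{24w^2}.\label{width}
\end{equation}
The midpoint of the crossover is therefore the same in all phases, while its width measures the axial kinetic energy.

The shape of the crossover reveals crystalline order. Let $k_L$ be the lattice wave number, let $w_l$ be the weight of $n$ in $|k-lk_L|<k_L/2$, and let $\bar k=\int n(k)\,{\rm dist}(k,k_L\mathbb Z)\,dk$ be the mean width of the peaks. The slope of $|\mathsf t|^2$ is at most $\pi\sigma/2$, so
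\begin{equation}
\Big|\mathcal T(\delta)-\sum_lw_l\,|\mathsf t(\delta+lk_L)|^2\Big|\le\frac{\pi\sigma}2\,\bar k .
\end{equation}
A state with one narrow momentum peak, such as an extended SF, produces a single step. A state with narrow Bragg peaks, such as an extended SS, produces a staircase with steps of height $w_l$ at $D=D_c-lk_L$. For the width $w=0.5$ of Ref.~\cite{Source}, the barrier contributes $0.41$ to the rms width of a step. A lattice period of $2.5$ oscillator lengths separates the steps by $k_L\approx2.5$.

\emph{Later collisions.} In the window (II) the fragments return to the barrier simultaneously and interfere. The interactions act only through the flow $\U_\pi$ of each fragment. For the ideal gas the map can be solved, because $\Pi\U_\pi=-ie^{-i\pi H_\perp}$ commutes with $p$. Diagonalizing the matrix in Eq.~\eqref{map} gives
\begin{equation}
\|f_L^j\|^2-\|f_R^j\|^2=\int n(k-\delta)\cos[j\beta(k)]\,dk,\qquad\cos\beta(k)=-\tanh\pi\sigma k .
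\end{equation}
Since $\beta'\neq0$, the Riemann-Lebesgue lemma shows that this tends to zero as $j\to\infty$. In the map, the momentum dependence of the splitting thus suffices to produce locking at zero imbalance.

\section{Derivation of the collision map}\label{proof}

We treat $\psi$ as a function of $x$ with values in the transverse space $\hh$, whose norm is $|f|_\hh=\|H_\perp f\|_{L^2(\mathbb R^2)}$. Such a separation of directions follows Ref.~\cite{TV}. Because $H^2(\mathbb R^2)$ is an algebra, $|Ff|_\hh\lesssim\|F\|_{H^2(\mathbb R^2)}|f|_\hh$. We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R;\hh)$, with $\hh$ replaced by $H^2(\mathbb R^2)$ for densities and potentials. Convolution with $K$ is bounded in $\|\cdot\|_2$, and
\begin{equation}
\|f\|_\infty^2\lesssim\|f\|_2\|\partial_xf\|_2,\qquad
\|\jp x^2f\|_2+\|\jp x\partial_xf\|_2+\|\partial_x^2f\|_2\lesssim\|f\|_{\Sigma^4}.\label{basic}
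\end{equation}
In particular, $\F$ is Lipschitz in $\|\cdot\|_2$ on bounded subsets of $\Sigma^4$. Errors are measured in the norm
\begin{equation}
\|u\|_\X=\|(1+h/v^2)^{1/2}u\|_2\asymp\|u\|_2+v^{-1}\big(\|\partial_xu\|_2+\|xu\|_2\big).\label{norm}
\end{equation}
It is conserved by $e^{-it(h+H_\perp)}$, and $T_Z$ is uniformly bounded in it for $|Z|\lesssim v$.

Two estimates are needed. The first, proved in Appendix~\ref{stability}, says that a sufficiently accurate approximate solution stays close to the true one.

\begin{lemma}\label{stab}
On a bounded time interval, let $\psi_a$ be supported in $|x|\lesssim v$ and have a bounded number of jumps in time. Put $n_a=|\psi_a|^2$ and
\begin{gather}
\mathcal R=i\partial_t\psi_a-(h+H_\perp)\psi_a-\F(\psi_a),\qquad A=\|\psi_a\|_\infty+v^{-1}\|\partial_x\psi_a\|_\infty,\nonumber\\
\Lambda=1+A^3+\|K*n_a\|_\infty+v^{-1/2}\|\partial_xn_a\|_2 .\nonumber
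\end{gather}
Suppose that $\int\Lambda\,dt\lesssim1$. Suppose also that $\|\psi(0)-\psi_a(0)\|_\X$, the $\X$ norms of the jumps, and $\int\|\mathcal R\|_\X dt$ are $O(v^{-1/5})$. Then $\sup_t\|\psi-\psi_a\|_\X\lesssim v^{-1/5}$.
\end{lemma}

The second, proved in Appendix~\ref{scattering}, concerns stationary scattering. Set $M=v^{1/10}$ and $\kappa=c+k$. Let $Y_\nu(x,k)$ be the real solution of parity $(-1)^\nu$ of
\begin{equation}
Y''+QY=0,\qquad Q=\kappa^2-v^2e^{-x^2/\sigma^2},\label{ode}
\end{equation}
normalized by $Y_\nu\sim\cos[\kappa x+\theta_\nu(k)]$ as $x\to+\infty$.

\begin{lemma}\label{scat}
Uniformly for $|k|\le2M$, and with a real $\Theta$ independent of $k$ and $\nu$,
\begin{gather}
e^{2i\theta_\nu(k)}=e^{i\Theta+ik\ell}S_\nu(k)+O(\jp k^2v^{-1/3}),\label{phase}\\
|Y_\nu|\lesssim\jp k\,\zeta(x),\qquad|Y_\nu'|\lesssim v .\label{amp}
\end{gather}
The weight $\zeta$ satisfies $1\le\zeta\lesssim v^{1/4}$ and $\int_{|x|\le40M}\zeta^8dx\lesssim v^{3/2}$. For $x\ge M$, $Y_\nu$ and its first two derivatives agree with those of $\cos(\kappa x+\theta_\nu)$ up to $O(e^{-x^2/2\sigma^2})$.
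\end{lemma}

By Stirling's formula, $|\partial_k^nS_\nu|\lesssim\ln^n(2+|k|)$, so $S_\nu(p)$ is bounded on $\Sigma^4$. All profiles $\U_sf_{L,R}^j$ with $j\le J$ and $0\le s\le\pi$ are therefore bounded in $\Sigma^4$, uniformly in $v$.

We now construct $\psi_a$. Let $\chi$ be a smooth even cutoff, equal to one on $[-1,1]$ and supported in $[-2,2]$. With $\tau=t-t_j-\pi$ and $\tau_*=10M/c$, we call the intervals $|\tau|\le\tau_*$ collisions and the remaining intervals flights. The constant phase $e^{i\alpha_j}$ is omitted below.

\emph{Flights.} For $\tau_*-\ell/c\le s\le\pi-\tau_*$, put $d=\frac14c\sin s\gtrsim M$ and $\chi_d=\chi(x/d)$, and define
\begin{equation}
\psi_a(t_j+s)=\Pi T_{Z(s)}\chi_d\,\U_sf_L^j+T_{Z(s)}\chi_d\,\U_sf_R^j .\label{flight}
\end{equation}
The two terms are supported in $x\le-2d$ and $x\ge2d$. There the barrier is $\Oi$, and the local nonlinearities have no cross terms. The dipolar field of one fragment on the support of the other is $O(d^{-3})$, together with its derivatives. By the Kohn theorem, the rest of the residual of a fragment $f=\U_sf_R^j$ is $T_{Z(s)}\rho$, where
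\begin{equation}
\rho=i\dot\chi_df+\chi_d'\partial_xf+\tfrac12\chi_d''f+(\chi_d-1)\F(f)+[\F(f)-\F(\chi_df)] .
\end{equation}
The left fragment gives the mirror image. Both $f$ and $\F(f)$ are bounded in $\Sigma^4$, so Eq.~\eqref{basic} yields
\begin{equation}
\|\rho\|_2\lesssim|\dot d|d^{-3}+d^{-2},\qquad\|\partial_x\rho\|_2+\|x\rho\|_2\lesssim1+|\dot d|d^{-2}.
\end{equation}
It follows that $\int\|\mathcal R\|_\X dt\lesssim M^{-2}=v^{-1/5}$ over a flight. The initial error is $O(v^{-1})$. The carrier waves cancel in $n_a$, so $\Lambda\lesssim1$.

\emph{Collisions.} Decompose the incoming profiles by parity and truncate them,
\begin{equation}
F_\nu=\chi(p/M)\,\chi(x/M)\,\tfrac12\Pi\big[\U_\pi f_R^j+(-1)^\nu\U_\pi f_L^j\big].
\end{equation}
The truncation preserves the $\Sigma^4$ bound and costs $O(M^{-2})$ in $\|\cdot\|_2$. Define
\begin{equation}
W_\nu=\sqrt{\frac2\pi}\int\hat F_\nu(k)\,e^{i\theta_\nu}Y_\nu(x,k)\,e^{-i\kappa^2\tau/2}dk,\qquad
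\psi_a=\chi\Big(\frac x{20M}\Big)e^{-i\tau H_\perp}(W_0+W_1).\label{coll}
\end{equation}
Each $W_\nu$ solves $i\partial_\tau W=(p^2/2+B)W$. By the eigenfunction expansion on the half-line, the norm of $W_\nu$ on $x>0$ equals $\|F_\nu\|_2$. Its derivative is larger by at most a factor $O(v)$, because $B\ge0$ and $\kappa\lesssim v$.

For $x\ge M$, Lemma~\ref{scat} gives $W_\nu=W^{\rm in}_\nu+W_\nu^{\rm out}+\Oi$. The two terms are the free wave packets with amplitudes $\hat F_\nu e^{-i\kappa x}$ and $\hat F_\nu e^{2i\theta_\nu}e^{i\kappa x}$. Let $\widetilde W_\nu^{\rm out}$ be the second packet with $e^{2i\theta_\nu}$ replaced by the leading term of Eq.~\eqref{phase}. Then $\|W_\nu^{\rm out}-\widetilde W_\nu^{\rm out}\|_2\lesssim v^{-1/3}$, and
\begin{equation}
W_\nu^{\rm in}=T_{(-c\tau,-c)}\Pi e^{-i\tau p^2/2}F_\nu,\qquad
\widetilde W_\nu^{\rm out}=e^{i(\Theta-c\ell/2)}\,T_{(c\tau-\ell,\,c)}e^{-i\tau p^2/2}S_\nu(p)F_\nu.\label{inout}
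\end{equation}
The derivatives of the symbols $\chi(k/M)$, $e^{-i\tau k^2/2}$ and $S_\nu$ are bounded by powers of $\ln v$ on $|k|\le2M$. Integration by parts therefore shows that $W_\nu^{\rm in}$ is $\Oi$ outside $|x+c\tau|\le3M$, and that $\widetilde W_\nu^{\rm out}$ is $\Oi$ outside $|x-c\tau|\le3M$.

Since $\|\jp p^2F_\nu\|_2\lesssim1$, Eq.~\eqref{amp} and Plancherel's theorem in $\tau$ give
\begin{equation}
|\psi_a|_\hh\lesssim\zeta(x),\qquad|\partial_x\psi_a|_\hh\lesssim v,\qquad\int|\psi_a(x,\tau)|_\hh^2\,d\tau\lesssim\zeta(x)^2/v .
\end{equation}
Consequently $A\lesssim v^{1/4}$, $\|n_a\|_2\lesssim v^{1/4}$ and $\|\partial_xn_a\|_2\lesssim v$. With Eq.~\eqref{basic} we obtain $\Lambda\lesssim v^{3/4}$, so $\int\Lambda\,d\tau\lesssim v^{-3/20}$. There are four contributions to $\int\|\mathcal R\|_\X d\tau$.
\begin{enumerate}
\item The omitted trap $x^2/2$ contributes $O(M^2\tau_*)=O(v^{-7/10})$.
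\item The commutator with the cutoff is supported in $20M\le|x|\le40M$. Up to $\Oi$, only $W_\nu^{\rm out}-\widetilde W_\nu^{\rm out}$ is present there, and its wave numbers are $O(v)$. The contribution is $O[\tau_*(v/M)v^{-1/3}]=O(v^{-1/3})$.
\item The dipolar term contributes $O(v^{1/2}\tau_*)=O(v^{-2/5})$.
\item The contact and LHY terms, and $v^{-1}\partial_x$ of them, are bounded in $\hh$ by a multiple of $\zeta^3|\psi_a|_\hh$. By the Cauchy-Schwarz inequality in $\tau$, they contribute at most a multiple of
\begin{equation}
\tau_*^{1/2}\Big(v^{-1}\int_{|x|\le40M}\zeta^8dx\Big)^{1/2}\lesssim M^{1/2}v^{-1/4}=v^{-1/5}.
\end{equation}
\end{enumerate}

\emph{Matching.} At $\tau=-\tau_*$ the packet $W_\nu^{\rm in}$ is concentrated in $7M\le x\le13M$. It is orthogonal to $W_\nu^{\rm out}$ on the full line, since their wave numbers have opposite signs. The half-line scalar product of $W_\nu^{\rm in}$ and $W_\nu$ is thus $\|F_\nu\|_2^2+\Oi$. Both functions have half-line norm $\|F_\nu\|_2+\Oi$. Hence $W_\nu=W_\nu^{\rm in}+\Oi$ in norm on all of $x>0$, including the barrier region. The same holds for the derivatives, by interpolation with the $O(v^2)$ bound on second derivatives.

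At $\tau=\tau_*$, replace $\hat F_\nu$ in Eq.~\eqref{coll} by $\hat F_\nu e^{-2i\theta_\nu}e^{i\Theta+ik\ell}S_\nu$. This changes $\psi_a$ by $O(v^{-1/3})$ in $\X$ and makes the outgoing packet exactly $\widetilde W_\nu^{\rm out}$. By the same orthogonality argument, the modified $W_\nu$ equals $\widetilde W_\nu^{\rm out}+\Oi$ on $x>0$.

It remains to compare Eq.~\eqref{inout} with Eq.~\eqref{flight}. Summing over $\nu$ produces the matrix in Eq.~\eqref{map}, and we set $\alpha_{j+1}=\alpha_j+\Theta-c\ell/2$. The straight trajectories differ from $Z(s)$ by $O(M^3/v^2)$ in position and $O(M^2/v)$ in momentum. This changes the profiles, including their phases, by $O(M^3/v)$ in $\|\cdot\|_2$. Evolution of a profile over a time $O(\tau_*)$ changes it by $O(\tau_*)$, and the cutoffs change it by $O(M^{-2})$. All these differences are bounded in $\Sigma^4$, so the last two terms of Eq.~\eqref{norm} add only $O(v^{-1})$.

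The jumps are therefore $O(v^{-1/5})$ in $\X$, and Lemma~\ref{stab} applies. Equation~\eqref{imb} follows because the two terms of Eq.~\eqref{flight} lie in opposite wells. Removing the cutoff $\chi_d$ gives Eq.~\eqref{mainbound}. This proves Theorem~\ref{main}.

\section{Conclusions \& outlook}\label{concl}

For a high barrier, the tilt-quench dynamics of the three-dimensional eGPE reduces to the map \eqref{map}, with an error $O(V_D^{-1/10})$. The map yields the collective, fragmenting and self-trapped motion seen in Ref.~\cite{Source}. It also gives the position, width and shape of the crossover between them. The position is independent of the phase of the gas, whereas the shape records its momentum distribution.

The result has two main limitations. First, it is asymptotic at fixed interactions, and the constant $C$ has not been evaluated. It gives no quantitative guarantee at the height $V_D=10$ used in Ref.~\cite{Source}. There $D_c\approx4.5$, while the simulations already show partial reflection at $D=7$. Second, the number of collisions is fixed before the limit is taken. Self-trapping is therefore established for any fixed number of periods, and locking only in the map of the ideal gas. The residual imbalance that Ref.~\cite{Source} reports for droplets at long times is not proved here. Whether the interacting map reproduces it is a natural next question. It would also be useful to determine how thermal fluctuations and three-body losses affect the Bragg steps.

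\appendix

\section{Regularity of the flow and of the ground states}\label{regularity}

The well-posedness argument is standard~\cite{Cauchy}, and we recall its steps. The potential is smooth with bounded derivatives of order two and higher, so the Strichartz estimates hold locally in time~\cite{Fujiwara}. Convolution with $K$ is bounded on $L^r(\mathbb R^3)$ for $1<r<\infty$, and $\F$ is energy subcritical. Kato's method then gives a local $\Sigma^1$ solution which conserves norm and energy and lies in $L^{10/3}_tW^{1,10/3}$. Its lifetime and bounds depend on the data only through their $\Sigma^1$ norm. Since $\|\psi\|_{L^4}^4\le\|\psi\|^{2/3}\|\psi\|_{L^5}^{10/3}$, the LHY energy dominates the quartic energy, and the solution is global. The function $z\mapsto|z|^3z$ is of class $C^{3,1}$, and $W^{1,10/3}\subset L^\infty$. The Moser inequalities thus give
\begin{equation}
\|\F(f)\|_{\Sigma^4}\lesssim(1+\|f\|_{W^{1,10/3}})^3\|f\|_{\Sigma^4}.
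\end{equation}
As $10/3>3$, Gronwall's inequality propagates the $\Sigma^4$ norm. We use this bound quantitatively only for $B=0$.

To prove Proposition~\ref{ground}, put $B_D=B(x-D)$. The profile $\varphi$ minimizes the barrier-free energy plus $\int B_D|\varphi|^2$. A compactly supported trial function bounds this minimum uniformly. Hence $\|\varphi\|_{\Sigma^1}$ and the chemical potential $\mu$ are bounded. With $V_0$ the harmonic potential, the Euler-Lagrange equation is
\begin{equation}
\big(-\tfrac12\nabla^2+V_0+B_D+V_{\rm int}\big)\varphi=\mu\varphi,\qquad V_{\rm int}\varphi=\F(\varphi).\label{EL}
\end{equation}
The negative part $V_-$ of $V_{\rm int}$ is bounded in $L^3(\mathbb R^3)$. Kato's inequality gives $-\frac12\nabla^2|\varphi|\le(|\mu|+V_-)|\varphi|$, and the subsolution estimate bounds $\varphi$ uniformly in $L^\infty$. The modulus $|\varphi|$ is also a minimizer and is strictly positive by the maximum principle. Equality of the two kinetic energies then forces the phase of $\varphi$ to be constant.

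Test Eq.~\eqref{EL} with $\jp{\bm r}^{2n}\bar\varphi$, using bounded approximations of the weight. Since $B_D\ge0$ and $\int V_-|f|^2\lesssim\|f\|\,\|\nabla f\|$, one finds $\|\jp{\bm r}^n\varphi\|_{\Sigma^1}\le C_n\|\jp{\bm r}^n\varphi\|$. By induction, all these norms are uniformly bounded. Distinguishing $|x|\le D/2$ from $|x|>D/2$ shows that $|\partial_x^lB_D|\lesssim v^{-n}\jp x^{n+2}$ for all $l$ and $n$. Thus $\|B_D\varphi\|=\Oi$. Elliptic regularity, applied twice to Eq.~\eqref{EL}, bounds $\varphi$ first in every polynomially weighted $H^2$ and then in $\Sigma^4$.

The function $e^{-i\mu s}\varphi$ solves the barrier-free eGPE up to the term $B_D\varphi$, so Gronwall's inequality in $L^2$ gives the claim about $\U_s\varphi$. Finally, $\Sigma^4$ embeds compactly in $\Sigma^3$. Any limit of the profiles has a barrier-free energy no larger than that of any compactly supported trial function. It is therefore a ground state.

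\section{Stationary scattering at the barrier}\label{scattering}

We use the Liouville-Green theorem~\cite[Ch.~6]{Olver}. Suppose that $Q>0$ on $[x,\infty)$ and that $\eta(x)=|Q'|Q^{-3/2}+\int_x^\infty|Q^{-1/4}(Q^{-1/4})''|$ is bounded. Then $Y''+QY=0$ has solutions $Q^{-1/4}e^{\pm i\int\sqrt Q}[1+O(\eta)]$, with derivatives $\pm iQ^{1/4}e^{\pm i\int\sqrt Q}[1+O(\eta)]$. For $Y=Y_\nu$ this reads
\begin{gather}
Y=\kappa^{1/2}Q^{-1/4}[\cos\Phi+O(\eta)],\qquad Y'=-\kappa^{1/2}Q^{1/4}[\sin\Phi+O(\eta)],\label{LG}\\
\Phi(x)=\kappa x+\theta_\nu-\int_x^\infty(\sqrt Q-\kappa).\label{Phi}
\end{gather}
The Gaussian decay of the barrier gives the last assertion of Lemma~\ref{scat}.

\emph{Cases (I) and (III).} In case (I), $Q\asymp v^2$ and $\eta\lesssim1/v$ for all $x\ge0$. The boundary condition at $x=0$ gives $\theta_\nu=v\vartheta(\kappa/v)-\nu\pi/2+O(1/v)$ modulo $\pi$. In case (III) there is one simple turning point on the half-line, at a distance of order one from the origin. The uniform Airy approximation~\cite[Ch.~11]{Olver} applies with error $O(1/v)$, and the condition at $x=0$ allows only an exponentially small admixture of ${\rm Bi}$. It gives $\theta_\nu=v\vartheta(\kappa/v)-\pi/4+O(1/v)$ modulo $\pi$, together with $|Y_\nu|\lesssim v^{1/6}$ and $|Y_\nu'|\lesssim v$. In both cases $v\vartheta(\kappa/v)=v\vartheta(q)+k\vartheta'(q)+O(k^2/v)$. The lemma follows with $\zeta=v^{1/6}$.

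\emph{Amplitudes in case (II).} Now $Q=v^2G+2vk+k^2$ with $G=1-e^{-x^2/\sigma^2}$. Let $x_1=C_1(\jp k/v)^{1/2}$ with $C_1$ large. For $x\ge x_1$ one has $Q\asymp v^2\min(x,1)^2$ and $\eta\lesssim v^{-1}\min(x,1)^{-2}$. Hence $|Y|\lesssim\min(x,1)^{-1/2}$ and $|Y'|\lesssim v$ there.

On $[0,x_1]$, the quantity $Y'^2+QY^2$ has derivative $Q'Y^2\ge0$. It is therefore at most its value at $x_1$, which is $O(v^{3/2}\jp k^{1/2})$. This bounds $Y'^2$ wherever $Q\ge0$. On the interval next to the origin where $Q<0$, if there is one, $YY'$ increases from zero. Then $(Y'^2)'=-2QYY'\ge0$, and the same bound holds. Integrating back from $x_1$ gives $|Y|\lesssim v^{1/4}\jp k^{3/4}$. This proves Eq.~\eqref{amp} with
\begin{equation}
\zeta(x)=1+(|x|+v^{-1/2})^{-1/2},
\end{equation}
which has the stated properties.

\emph{Phases in case (II).} We compare with $\widetilde Q=v^2x^2/\sigma^2+2vk$. In the variable $\xi=x\sqrt{v/\sigma}$, its solution of parity $(-1)^\nu$ is proportional to $\xi^\nu e^{-i\xi^2/2}\,{}_1F_1(\frac14+\frac\nu2+\frac{i\sigma k}2;\frac12+\nu;i\xi^2)$. By the large-argument expansion of ${}_1F_1$, this behaves as a multiple of $\xi^{-1/2}\cos(\xi^2/2+\sigma k\ln\xi+\tilde\theta_\nu)$, where
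\begin{equation}
\tilde\theta_\nu=-\frac\pi8-\frac{\nu\pi}4-\arg\Gamma\Big(\frac14+\frac\nu2+\frac{i\sigma k}2\Big).
\end{equation}
Normalize this solution $\widetilde Y$ as in Eq.~\eqref{LG}, with $\widetilde Q$ in place of $Q$. The argument above shows that it obeys Eq.~\eqref{amp} on $[0,1]$. At $x_0=v^{-1/3}\gg x_1$, expansion of $\widetilde Q^{1/2}$ gives its phase,
\begin{equation}
\widetilde\Phi(x_0)=\frac{vx_0^2}{2\sigma}+\sigma k\ln\Big(x_0\sqrt{\frac v\sigma}\Big)+\tilde\theta_\nu+O(k^2v^{-1/3}).\label{Phit}
\end{equation}
The Wronskian of $Y$ and $\widetilde Y$ vanishes at the origin, and $|Q-\widetilde Q|\lesssim v^2x^4+k^2$. Therefore
\begin{equation}
\big|Y'\widetilde Y-Y\widetilde Y'\big|(x_0)\lesssim\jp k^2\int_0^{x_0}(v^2x^4+k^2)\zeta^2dx\lesssim\jp k^2v^{2/3}.
\end{equation}
By Eq.~\eqref{LG}, the same Wronskian equals $-\kappa[\sin(\Phi-\widetilde\Phi)+O(v^{-1/3})]$. Hence $\Phi(x_0)=\widetilde\Phi(x_0)+O(\jp k^2v^{-1/3})$ modulo $\pi$. For $x\ge x_0$, Taylor expansion in $k$ gives
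\begin{equation}
\sqrt Q-\kappa=v(\sqrt G-1)+k(G^{-1/2}-1)+O\big(k^2v^{-1}e^{-x^2/\sigma^2}G^{-3/2}\big).
\end{equation}
Insert this and Eq.~\eqref{Phit} into Eq.~\eqref{Phi} at $x_0$, and use $\sqrt G=x/\sigma+O(x^3)$ on $[0,x_0]$. The dependence on $x_0$ cancels within the error, leaving
\begin{equation}
\theta_\nu=v\vartheta(1)+\sigma k\big[\tfrac12\ln(\sigma v)+c_1\big]+\tilde\theta_\nu+O(\jp k^2v^{-1/3})\pmod\pi .
\end{equation}
This is Eq.~\eqref{phase} with $\Theta=2v\vartheta(1)-\pi/4$.

\section{Stability of the approximate solution}\label{stability}

\emph{Linear estimate.} We first show that, on a bounded time interval, $u=e^{-it(h+H_\perp)}f$ satisfies
\begin{equation}
\int\|u\|_\infty^6\,dt\lesssim v\,\|f\|_\X^6 .\label{disp}
\end{equation}
The method is the one-dimensional interaction Morawetz identity~\cite{Morawetz}, here with the force of the barrier included. By density we may take $f$ smooth, with $\|f\|_\X=1$. The density $\varrho=|u|_\hh^2$ and the current $\jmath={\rm Im}\langle u,u'\rangle_\hh$ obey
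\begin{equation}
\partial_t\varrho=-\jmath',\qquad\partial_t\jmath=-\big(|u'|_\hh^2-\tfrac14\varrho''\big)'-(x+B')\varrho .
\end{equation}
Conservation of the $\X$ norm gives $\int\varrho\le1$, $\int|\jmath|\lesssim v$ and $\int|x|\varrho\lesssim v$.

Let $x_*=\lambda v^{-1/2}$ and $b(x)=b_0(x/x_*)$. Here $b_0$ is smooth, odd and nondecreasing, with $b_0(x)=x$ on $[0,\frac12]$ and $b_0=1$ on $[1,\infty)$. Then
\begin{equation}
\frac d{dt}\int b\,\jmath=\int\big(b'|u'|_\hh^2+|bB'|\varrho-\tfrac14b'''\varrho-xb\varrho\big).
\end{equation}
The function $b'''=O(x_*^{-3})$ is supported in $x_*/2\le|x|\le x_*$, where $|bB'|\gtrsim v^2x_*=\lambda^4x_*^{-3}$. For a large fixed $\lambda$ the third term is thus absorbed by the second. Integrating in time,
\begin{equation}
\iint\big(b'|u'|_\hh^2+|bB'|\varrho\big)dx\,dt\lesssim v .\label{mor}
\end{equation}
On $|x|\le x_*/2$, the bound $|B'|\lesssim v^2x_*$ and Poincar\'e's inequality give
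\begin{equation}
\int_{|x|\le x_*/2}|B'|\varrho\lesssim v^2x_*^3\int_{|x|\le x_*/2}|u'|_\hh^2+v^2x_*\int_{x_*/4\le|x|\le x_*/2}\varrho .
\end{equation}
Since $v^2x_*^3=\lambda^4/x_*$, both terms are controlled by Eq.~\eqref{mor}. Elsewhere $|b|\ge\frac12$. We conclude that $\iint|B'|\varrho\lesssim v$.

Now use the multiplier $a={\rm sgn}*\varrho$, for which $|a|\le1$, $a'=2\varrho$ and $\partial_ta=-2\jmath$. One finds
\begin{equation}
\frac d{dt}\int a\,\jmath=2\int\big(\varrho|u'|_\hh^2-\jmath^2\big)+\frac12\int\varrho'^2-\int a\,(x+B')\varrho .
\end{equation}
The first integrand is nonnegative, so $\iint\varrho'^2\lesssim v$. Equation~\eqref{disp} follows from $\sup\varrho^3\lesssim\int\varrho\int\varrho'^2$.

\emph{Nonlinear estimate.} From now on $u=\psi-\psi_a$. We claim that, for $\|u\|_\X\le1$,
\begin{equation}
\|\F(\psi)-\F(\psi_a)\|_\X\lesssim\big[\Lambda+(\ln v)^3\|u\|_\infty^3\big]\|u\|_\X .\label{nl}
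\end{equation}
The local nonlinearity is of class $C^{3,1}$ and of degree at most four. Put $L=1+|\psi_a|_\hh+|u|_\hh$. At each $x$, the difference of the local terms is $O(L^3|u|_\hh)$ in $\hh$, and its $x$ derivative is $O(L^3|\partial_xu|_\hh+L^2|u|_\hh|\partial_x\psi_a|_\hh)$. Its $\X$ norm is thus at most a multiple of $(1+A+\|u\|_\infty)^3\|u\|_\X$.

For the dipolar term we need the bound
\begin{equation}
\|K*f\|_\infty\lesssim\ln v\,\|f\|_\infty+\|f\|_2+v^{-1}\|\partial_xf\|_2 .\label{log}
\end{equation}
To prove it, write $K*f=-f+\int\mathcal K(x')f(x-x')\,dx'$, where $\mathcal K(x')$ is the transverse Fourier multiplier $(3k_z^2/2k_\perp)e^{-k_\perp|x'|}$. Its norm is at most $1/|x'|$, and its integral over any interval has norm at most $3$. On $|x'|<v^{-2}$, subtract $f(x)$ and bound the difference by $|x'|^{1/2}\|\partial_xf\|_2$. The range $v^{-2}<|x'|<1$ gives the logarithm. The Cauchy-Schwarz inequality handles $|x'|>1$.

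Let $\tilde n=|\psi|^2-n_a$. The product rule gives
\begin{equation}
\|\tilde n\|_2+v^{-1}\|\partial_x\tilde n\|_2\lesssim(A+\|u\|_\infty)\|u\|_\X,\qquad\|\tilde n\|_\infty\lesssim(A+\|u\|_\infty)\|u\|_\infty .
\end{equation}
The difference of the dipolar terms is the sum of three pieces, which obey
\begin{align}
\|(K*\tilde n)\psi_a\|_\X&\lesssim A(A+\|u\|_\infty)\|u\|_\X,\nonumber\\
\|(K*\tilde n)u\|_\X&\lesssim(A+\|u\|_\infty)(1+\ln v\,\|u\|_\infty)\|u\|_\X,\\
\|(K*n_a)u\|_\X&\lesssim\big(\|K*n_a\|_\infty+v^{-1/2}\|\partial_xn_a\|_2\big)\|u\|_\X .\nonumber
\end{align}
The first line uses the support of $\psi_a$, the second uses Eq.~\eqref{log}, and the third uses $\|u\|_\infty\lesssim v^{1/2}\|u\|_\X$. Young's inequality now yields Eq.~\eqref{nl}.

\emph{Proof of Lemma~\ref{stab}.} Let $C_0v^{-1/5}$ bound the sum of the initial error, the jumps and the integrated residual. Define the continuous function
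\begin{equation}
e(t)=C_0v^{-1/5}+\int_0^t\|\F(\psi)-\F(\psi_a)\|_\X\,dt' .
\end{equation}
Duhamel's formula gives $\|u(t)\|_\X\le e(t)$. Together with Eq.~\eqref{disp} and the Minkowski and H\"older inequalities, it also gives
\begin{equation}
\int_0^t\|u\|_\infty^3\,dt'\lesssim v^{1/2}e(t)^3 .
\end{equation}
As long as $e(t)\le v^{-0.18}$, the right-hand side is $O(v^{-0.04})$. The bracket in Eq.~\eqref{nl} then has a bounded time integral, and Gronwall's inequality gives $e(t)\le Cv^{-1/5}$. For large $v$ this is strictly below $v^{-0.18}$. By continuity, the bound holds on the whole interval.

\end{document}
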